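\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\d{\partial}
\def\Rel{\mathcal{R}}
\def\Id{\mathrm{Id}}

\begin{document}

\begin{frontmatter}

\title{{\bf An Algorithm for the Submodule Lattice of a Holonomic $D$-module and its Applications}}
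\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holonomic module over the Weyl algebra has finite length, but the proof of this fact does not show how to recognize a simple module or how to find a composition series. We solve both problems algorithmically, in any number of variables and with no hypothesis on the support or the singularities. In fact we compute the whole lattice of submodules. For a module of multiplicity $e$, the algorithm \texttt{submoduleLattice} returns $e$ elements such that every submodule is generated by constant linear combinations of them. It also returns an algebra of $e\times e$ matrices whose invariant subspaces correspond exactly to the submodules. We deduce algorithms for the socle, the radical and semisimplicity. Further applications concern the full annihilator of a holonomic power series, the length of $Df^\alpha$ for all $\alpha$ at once, and holonomic systems of difference equations.
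\end{abstract}

\begin{keyword}
Weyl algebra \sep holonomic modules \sep composition series \sep annihilators.
\MSC 16S32 \sep 68W30 \sep 12H05.
\end{keyword}

\end{frontmatter}

\section{Introduction}

In what follows $\K$ is a field of characteristic zero. Whenever an algorithm is involved, $\K$ is an explicitly given finitely generated extension of $\Q$, or the algebraic closure of such a field. We write $R=\K[x_1,\ldots,x_n]$, and $D=R\langle \d_1,\ldots,\d_n\rangle$ for the $n$-th Weyl algebra. Modules are left modules, given by finite presentations. Elements of $\K^e$ and $R^e$ are row vectors.

We recall the notion of multiplicity. Filter $D$ by the total degree in $x$ and $\d$, and give a finitely generated module $M\neq0$ the filtration induced by a presentation. The module is \textbf{holonomic} if the $k$-th step of this filtration has dimension $e\,k^n/n!+O(k^{n-1})$ for some $e>0$. The integer $e=e(M)$ is the \textbf{multiplicity} of $M$. The zero module is holonomic of multiplicity $0$.

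\begin{theo}[Bernstein \cite{Ber72}]
Submodules and quotients of holonomic modules are holonomic, and the multiplicity is additive. In particular, a holonomic module $M$ has finite length $\ell(M)\leq e(M)$.
\end{theo}

The number $e(M)$ can be read from a Gr\"obner basis, but the length cannot. For instance, the modules $D/D(x\d-\alpha)$ all have the same graded module, and they are simple exactly when $\alpha\notin\Z$. As far as we know, no algorithm has been given that decides whether an arbitrary holonomic module is simple, or that computes its composition factors. Our main result reduces these problems to linear algebra.

\begin{theo}\label{main}
There is an algorithm which, given a holonomic module $M$ of multiplicity $e\geq1$, computes elements $u_1,\ldots,u_e\in M$ and a unital subalgebra $A\subseteq\Mat_e(\K)$ with the following property. Put $u_w=\sum_j w_ju_j$ for $w\in\K^e$. Then
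$$
N\longmapsto\{w\in\K^e\mid u_w\in N\},\qquad W\longmapsto\sum_{w\in W}Du_w
$$
are mutually inverse bijections between the submodules $N\subseteq M$ and the subspaces $W\subseteq\K^e$ with $WA\subseteq W$. They preserve inclusions, and $e(N)=\dim W$. The same data remain valid after any extension of $\K$.
\end{theo}

The plan of the paper is the following. In Section~\ref{model} we construct $A$ and the $u_j$ from the linear relations among the entries of a fundamental matrix. In Section~\ref{bounds} we prove two upper bounds which make these relations computable, and we obtain the algorithm \texttt{submoduleLattice}. Section~\ref{series} deals with simplicity and composition series. Section~\ref{apps} contains the other applications.

Our results concern decidability. We give no complexity estimate and report no implementation. The examples can be checked by hand.

\section{A Finite Model for the Lattice of Submodules}\label{model}

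Many operations on holonomic modules are effective, among them restriction, integration, localization and local cohomology, see \cite{SST00,OT01,OTW00,Wal99}. Tsai and Walther \cite{TW01} compute homomorphisms and test isomorphism. Endomorphisms do not detect simplicity, however: for $n=1$ the module $R[1/x]$ has length two and only scalar endomorphisms.

The closest earlier work concerns rational function coefficients. The factorization of ordinary operators goes back to Beke \cite{Beke94}, see also \cite{vH97,PS03}. Li, Schwarz and Tsarev \cite{LST03} extended it to systems of finite rank in several variables. These algorithms see only $\K(x)\otimes_RM$, so they miss every composition factor whose support is a proper subvariety. Van der Hoeven \cite{vdH07} and Chyzak, Goyer and Mezzarobba \cite{CGM22} factor ordinary operators through invariant subspaces of numerically computed elements of the differential Galois group. Our algebra $A$ plays the role of the span of that group, and we compute it exactly.

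We divide the problem into three parts.
\begin{enumerate}
\item Change the generators of $D$ so that $M$ becomes free over $R$.
\item Describe all submodules through one module of relations $\Rel$.
\item Bound the degrees of the relations that are needed, and the precision to which a candidate relation must be checked.
\end{enumerate}
The first two are treated in this section.

\subsection{Removing the singularities}

The first step is Noether normalization by commuting linear forms. The argument is of a standard kind, and we include it because we need it in effective form.

\begin{prop}\label{normal}
Let $M\neq0$ be holonomic. One can compute a symmetric integer matrix $S$ such that, for $y_i=x_i+\sum_jS_{ij}\d_j$, the module $M$ is free of rank $e(M)$ over $\K[y]$. A basis can be computed too. Every submodule $N$ has rank $e(N)$ over $\K[y]$.
\end{prop}

\begin{proof}
Since $S$ is symmetric, $[y_i,y_j]=0$ and $[\d_i,y_j]=\delta_{ij}$. So $y,\d$ is another system of Weyl generators of $D$.

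The support of $\gr M$ is a cone $Z$ of dimension $n$ in the space with coordinates $(x,\xi)$ over $\overline{\K}$. Consider the pairs $([x:\xi],S)$ with $[x:\xi]\in\mathbb{P}(Z)$ and $x+S\xi=0$. This equation forces $\xi\neq0$, and then $S\mapsto S\xi$ maps the symmetric matrices onto $\overline{\K}^n$. Hence the pairs form a set of dimension at most $(n-1)+\binom{n+1}{2}-n$. Its projection is not dense in the space of symmetric matrices, so it misses some integer matrix $S$. For this $S$ the space $\gr M/\langle x+S\xi\rangle\gr M$ has finite dimension. This condition can be tested with Gr\"obner bases, and we find $S$ by enumeration.

By the graded Nakayama lemma, $\gr M$ is finitely generated over the polynomial ring in the symbols of the $y_i$. So is $\gr N\subseteq\gr M$, for the induced filtration on a submodule $N$. Thus this filtration is good over $\K[y]$, and $e(N)$ is the multiplicity of a finitely generated $\K[y]$-module, that is, its rank. A $D$-module finitely generated over $\K[y]$ is projective \cite[Th.~1.4.10]{HTT08}. By the Quillen--Suslin theorem, $M$ is free.

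Now write $M=D^m/U$ in the generators $y,\d$, and let $F_k$ be the filtration by the order in $\d$. Take a Gr\"obner basis of $U$ for an ordering that refines this order. The multiples $\d^\beta g$ of its elements which have order at most $k$ generate $U\cap F_kD^m$ over $\K[y]$. This gives a presentation of $F_kM$ over $\K[y]$. Increase $k$ until $F_kM=F_{k+1}M$, so that $F_kM=M$. Commutative Gr\"obner bases decide whether given elements form a basis, so a basis can be found by enumeration. For a direct method see \cite{LS92}.
\end{proof}

\begin{ex}
Let $n=1$ and $M=R[1/x]=D/D(x\d+1)$. With $y=x+\d$ we get $x\d+1=-(\d^2-y\d-1)$. Hence $M$ is free over $\K[y]$ with basis $1,\d$.
\end{ex}

Until the end of Section~\ref{bounds} we write $x$ for $y$ and identify $M$ with $R^e$. The action takes the form
\begin{equation}\label{action}
\d_i\bullet p=\frac{\d p}{\d x_i}+p\,C_i,\qquad C_i\in\Mat_e(R).
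\end{equation}
We regard elements of $M^k$ as $k\times e$ matrices, on which $\d_i$ acts by the same formula.

\subsection{Fibres of submodules}

The operators (\ref{action}) commute. This is the integrability condition for
$$
\frac{\d Y}{\d x_i}=C_iY\quad(i=1,\ldots,n),\qquad Y(0)=\Id.
$$
So there is a unique solution $Y\in\GL_e(\K[[x]])$, and its Taylor coefficients can be computed recursively. For $P\in M^k$ we have
\begin{equation}\label{linear}
\frac{\d (PY)}{\d x_i}=(\d_i\bullet P)\,Y.
\end{equation}
The \textbf{fibre} of a submodule $N\subseteq M^k$ is the vector space $N(0)=\{P(0)\mid P\in N\}$. For a vector space $V$, we denote by $V[[x]]$ the power series with coefficients in $V$.

\begin{lemma}\label{fibre}
Let $N\subseteq M^k$ be a submodule.
\begin{enumerate}
\item As an $R$-module, $N$ is a direct summand of rank $\dim N(0)$. If $N\subseteq N'$ are submodules with the same fibre, then $N=N'$.
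\item $PY\in N(0)[[x]]$ for all $P\in N$.
\item For every subspace $W\subseteq\K^e$, the set $N_W=\{p\in M\mid pY\in W[[x]]\}$ is a submodule with $N_W(0)\subseteq W$. If $k=1$, then $N=N_{N(0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $D$-modules $M^k/N$ and $N'/N$ are finitely generated over $R$, hence projective. The first fact shows that $N$ is a direct summand, so its rank is $\dim N(0)$. If the fibres agree, then $N'/N$ is projective of rank zero. This proves (1).

By (\ref{linear}), the coefficient of $x^\beta$ in $PY$ is $(\d^\beta\bullet P)(0)/\beta!$, which gives (2).

Equation (\ref{linear}) also shows that $N_W$ is a submodule, and $N_W(0)\subseteq W$ because $Y(0)=\Id$. For $k=1$ we have $N\subseteq N_{N(0)}$ by (2). These two modules have the same fibre, so they are equal by (1).
\end{proof}

\subsection{The module of relations}

A submodule is thus determined by its fibre. It remains to find out which subspaces are fibres.

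\begin{defi}
The {\em module of relations} of $M$ and its orthogonal space at the origin are
\begin{align*}
\Rel&=\{P\in\Mat_e(R)\mid \tr(PY)=0\},\\
A&=\{a\in\Mat_e(\K)\mid \tr(P(0)a)=0\text{ for all }P\in\Rel\}.
\end{align*}
\end{defi}

By (\ref{linear}), $\Rel$ is a submodule of $M^e=\Mat_e(R)$. Fix $P_1,\ldots,P_r\in\Rel$ whose values at the origin form a basis of $\Rel(0)$.

\begin{lemma}\label{gauge}
\begin{enumerate}
\item $A$ is a unital subalgebra of $\Mat_e(\K)$.
\item From $P_1,\ldots,P_r$ one can compute $B\in\Mat_e(R)$ such that $B(0)=\Id$ and $\tr(P_jB)=0$ for all $j$.
\item Every such $B$ satisfies $B^{-1}Y\in A[[x]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluating $\tr(PY)=0$ at the origin gives $\Id\in A$. Let $a,b\in A$ and $P\in\Rel$. By Lemma~\ref{fibre}~(2) we have $PY\in\Rel(0)[[x]]$, so $\tr(aPY)=\tr(PYa)=0$. Hence $aP\in\Rel$, and therefore $\tr(P(0)ba)=\tr(aP(0)b)=0$. Thus $ba\in A$.

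(2) If $r=0$, take $B=\Id$. Otherwise the conditions $\tr(P_jB)=0$ are $r$ linear equations in the $e^2$ entries of $B$, and some $r\times r$ minor $\Delta$ satisfies $\Delta(0)\neq0$. Set each of the $e^2-r$ remaining unknowns equal to $\Delta/\Delta(0)$ times the corresponding entry of $\Id$. By Cramer's rule the other $r$ unknowns are polynomials. The matrices $B(0)$ and $\Id$ both solve the system at the origin and agree in the free unknowns, so they are equal.

(3) The series $P_jY$ lie in $\Rel(0)[[x]]$, and their constant terms form a basis of $\Rel(0)$. By Nakayama's lemma they generate $\Rel(0)[[x]]$ over $\K[[x]]$. Since $\tr(P_jY\cdot Y^{-1}B)=0$, we obtain $\tr(c\,Y^{-1}B)=0$ for all $c\in\Rel(0)$. So $Y^{-1}B\in A[[x]]$. Its constant term is $\Id$, and by (1) its inverse also lies in $A[[x]]$.
\end{proof}

The matrix $B$ is a linear counterpart of the reduction matrices of Kolchin and Kovacic, cf.~\cite[Ch.~1]{PS03}. It yields generators for all submodules at the same time.

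\begin{theo}\label{structure}
Let $u_1,\ldots,u_e\in M$ be the rows of the adjugate matrix $\adj(B)$. Then these elements and the algebra $A$ have the properties stated in Theorem~\ref{main}. The subspace attached to a submodule $N$ is its fibre $N(0)$.
\end{theo}

\begin{proof}
We have $u_w=w\adj(B)$. By Lemma~\ref{gauge},
\begin{equation}\label{uw}
u_w(0)=w,\qquad u_wY=\det(B)\,w\,B^{-1}Y\in(wA)[[x]].
\end{equation}

Let $N\subseteq M$ be a submodule. Take $p\in N$ and a column vector $c$ with $N(0)c=0$. Lemma~\ref{fibre}~(2) gives $\tr(cpY)=pYc=0$, so $cp\in\Rel$. Hence $p(0)ac=\tr(cp(0)a)=0$ for all $a\in A$. As $c$ was arbitrary, $N(0)A\subseteq N(0)$.

If $w\in N(0)$, then (\ref{uw}) now gives $u_w\in N_{N(0)}=N$. Conversely, $u_w\in N$ implies $w=u_w(0)\in N(0)$. So $\{w\mid u_w\in N\}=N(0)$. The submodule of $N$ generated by these $u_w$ has fibre $N(0)$, and it equals $N$ by Lemma~\ref{fibre}~(1).

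Finally let $WA\subseteq W$. By (\ref{uw}) we have $u_w\in N_W$ for all $w\in W$, hence $N_W(0)=W$. So every invariant subspace is a fibre, and the two maps are mutually inverse. They clearly preserve inclusions. The equality $e(N)=\dim N(0)$ follows from Proposition~\ref{normal} and Lemma~\ref{fibre}~(1).

The relations of bounded degree are the solutions of linear equations over $\K$. Therefore $\Rel$ and $A$ commute with extensions of $\K$, and the same matrix $B$ can be used over any extension.
\end{proof}

\begin{ex}\label{hermite}
Let $n=1$, $L_k=\d^2-x\d+k$ and $M=D/DL_k$. In the basis $1,\d$ the matrix of (\ref{action}) is $\left(\begin{smallmatrix}0&1\\-k&x\end{smallmatrix}\right)$. Take $k=1$, and put $g=\exp(x^2/2)$ and $h=\int_0^xg$. The series $1,g,h$ are linearly independent over $\K(x)$, so
$$
Y=\begin{pmatrix}g-xh&x\\-h&1\end{pmatrix},\qquad
\Rel=R\begin{pmatrix}0&0\\1&-x\end{pmatrix},\qquad
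B=\begin{pmatrix}1&x\\0&1\end{pmatrix}.
$$
Thus $A$ consists of the lower triangular matrices, $u_1=1-x\d$ and $u_2=\d$. The only invariant line is spanned by $(1,0)$. Hence $M$ has exactly one non-zero proper submodule, generated by $1-x\d$.
\end{ex}

\section{Computing the Relations via Upper Bounds}\label{bounds}

A relation is given by polynomials of unknown degree, subject to infinitely many linear conditions. In this section we reduce both to an explicit finite range. The method is modelled on the case of ordinary operators. The use of Pl\"ucker coordinates is due to Beke \cite{Beke94}. For degree bounds from exponents, and for estimates of Shidlovskii type, see Bertrand and Beukers \cite{BB85} and Bostan, Rivoal and Salvy \cite{BRS21,BRS24}.

Both bounds are obtained on the generic line through the origin. Let $z=(z_1,\ldots,z_n)$ be new indeterminates and $F=\K(z)$. Put
$$
C(t)=\sum_iz_iC_i(tz)\in\Mat_e(F[t]),\qquad\theta=t\frac{d}{dt}.
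$$
The substitution $x=tz$ preserves the degree of a polynomial and the order of a power series. It transforms $\sum_iz_i\d_i$ into the operator $p\mapsto p'+pC$.

\subsection{Degrees}

The degree of a Puiseux series in $1/t$ is the highest exponent of $t$ that occurs in it.

\begin{defi}
Let $T$ be an $e\times e$ matrix with $\det T\neq0$, whose entries are Laurent polynomials over $\overline F$ in some root $t^{1/\rho}$. We call $T$ {\em adapted} if all off-diagonal entries of
$$
G=T^{-1}(tC)T-T^{-1}\theta(T)
$$
have negative degree.
\end{defi}

\begin{lemma}\label{adapted}
An adapted matrix exists and can be computed.
\end{lemma}

\begin{proof}
By the theorem of Hukuhara, Turrittin and Levelt \cite[Th.~3.1]{PS03}, there are $\rho\geq1$ and $T\in\GL_e(\overline F((t^{-1/\rho})))$ such that $G$ is block diagonal with blocks $q\,\Id+J$. Here $q\in\overline F[t^{1/\rho}]$, and $J$ is an upper triangular nilpotent Jordan block. Multiply $T$ on the right by $\mathrm{diag}(t^{-1},\ldots,t^{-e})$. The off-diagonal entries of $G$ then become $0$ or $t^{-1}$. As $G$ depends continuously on $T$ in the $t^{-1}$-adic topology, every sufficiently long truncation of $T$ is adapted.

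For a given candidate $T$, the entries of $G$ are rational functions of $t^{1/\rho}$, so the condition can be tested. Hence enumeration finds an adapted matrix.
\end{proof}

In practice one would replace the enumeration by a formal reduction algorithm such as \cite{Bar97}. Fix an adapted $T$. Let $\lambda_j\in\overline F$ be the coefficient of $t^0$ in $G_{jj}$, and let $\tau\geq0$ bound the degrees of the entries of $T^{-1}$. Define
\begin{equation}\label{delta}
\delta=\left\lfloor e^2\tau+\max\Big(\Q\cap\Big\{-\sum_{j=1}^em_j\lambda_j\ \Big|\ m_j\in\{0,\ldots,e\}\Big\}\Big)\right\rfloor.
\end{equation}
The set in (\ref{delta}) is finite and contains $0$. By our assumption on $\K$, one can decide whether an element of $\overline F$ is a rational number. So $\delta$ is computable.

\begin{prop}\label{degree}
For every submodule $N\subseteq M^e$, the fibre $N(0)$ is spanned by the values at the origin of the elements of $N$ of degree at most $\delta$.
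\end{prop}

\begin{proof}
Let $r\leq e^2$ be the rank of $N$. We may assume $r\geq1$. The $\d_i$ act on $\bigwedge^r_R(M^e)$ by the Leibniz rule. By Lemma~\ref{fibre}~(1), $\bigwedge^rN$ is a stable direct summand of rank one. It is free, since $R$ is factorial. A generator $\pi$ satisfies $\d_i\bullet\pi=g_i\pi$ with $g_i\in R$.

Put $\gamma=t\sum_iz_ig_i(tz)$, a polynomial in $t$ without constant term. Put also
$$
v=\pi(tz)\cdot{\textstyle\bigwedge^r}(T^{\oplus e})\neq0.
$$
For a row $p$ we have $\theta(pT)+(pT)G=(\theta p+p\,tC)T$. Passing to exterior powers gives
\begin{equation}\label{compound}
\theta v+v\widetilde G=\gamma v,
\end{equation}
where $\widetilde G$ is the matrix by which $G^{\oplus e}$ acts, as a derivation, on the $r$-th exterior power. Each diagonal entry of $\widetilde G$ has the form $\sum_jm_jG_{jj}$ with $0\leq m_j\leq e$. Each off-diagonal entry is zero or, up to sign, an off-diagonal entry of $G$. In both cases it has negative degree.

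Choose a coordinate $v_I$ of maximal degree $\nu\in\Q$. By (\ref{compound}), the series $\theta v_I+(\widetilde G_{II}-\gamma)v_I$ has degree less than $\nu$. Moreover $\theta v_I/v_I-\nu$ has negative degree. It follows that $\nu+\widetilde G_{II}-\gamma$ has negative degree. Taking the coefficient of $t^0$, we find $\nu=-\sum_jm_j\lambda_j$. Consequently
$$
\deg\pi\leq\nu+r\tau,\qquad\text{and so}\qquad\deg\pi\leq\delta.
$$

Contract $\pi$ with $r-1$ coordinate forms, in all possible ways. The results lie in $N$. Their coordinates are zero or, up to sign, coordinates of $\pi$, so they have degree at most $\delta$. Their values at the origin are the contractions of $\pi(0)$. Since $\pi(0)$ generates $\bigwedge^rN(0)$, these values span $N(0)$.
\end{proof}

\begin{ex}
No bound can depend only on the degrees in the presentation of $M$. Take $M=D/DL_k$ as in Example~\ref{hermite}, with $k\in\N$. Let $H$ be the Hermite polynomial of degree $k$, so that $L_kH=0$. The element $p=(-H',H)$ satisfies $\d\bullet p=xp$. Hence $Rp$ is a proper submodule, and all its non-zero elements have degree at least $k$, although $L_k$ has degree two.
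\end{ex}

\subsection{Orders of vanishing}

Let $d\geq0$ bound the degrees of the entries of the $C_i$, and put
\begin{equation}\label{kappa}
\kappa=e^2(\delta+e^2d+1).
\end{equation}

\begin{prop}\label{order}
Let $P\in\Mat_e(R)$ have degree at most $\delta$. If $\tr(PY)$ has order at least $\kappa$ at the origin, then $P\in\Rel$.
\end{prop}

\begin{proof}
Suppose that $\varphi(t)=\tr(PY)(tz)$ is non-zero, of order $k$. We show that $k<\kappa$. Define $Q_0=P(tz)$ and $Q_{j+1}=Q_j'+Q_jC$. Then $\deg Q_j\leq\delta+jd$ and $\varphi^{(j)}=\tr(Q_jY(tz))$.

Let $m\leq e^2$ be maximal such that $Q_0,\ldots,Q_{m-1}$ are linearly independent over $F(t)$. Their span is stable under $Q\mapsto Q'+QC$, so it contains $Q_k$. Let $\Delta\in F[t]$ be a non-zero $m\times m$ minor of these $m$ vectors. By Cramer's rule, $\Delta Q_k=\sum_{j<m}c_jQ_j$ with $c_j\in F[t]$. Therefore
$$
\Delta\,\varphi^{(k)}=\sum_{j<m}c_j\varphi^{(j)}.
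$$
The series $\varphi^{(k)}$ is a unit, and the right-hand side has order at least $k-m+1$. Thus $k\leq\deg\Delta+m-1\leq m(\delta+md)+m-1<\kappa$.
\end{proof}

\subsection{The \texttt{submoduleLattice} algorithm}

Once $\delta$ is known, only linear algebra over $\K$ remains.

\begin{algorithm}[H]
\caption{\textsc{submoduleLattice}}\label{alg}
\begin{algorithmic}[1]
\STATE Input: a presentation of a holonomic module $M\neq0$;
\STATE Output: $u_1,\ldots,u_e$ and $A$ as in Theorem~\ref{main};\medskip
\STATE compute $S$, a basis of $M$ and $C_1,\ldots,C_n$; \hfill $\triangleright$ Proposition~\ref{normal}
\STATE compute an adapted matrix, then $\delta$ and $\kappa$; \hfill $\triangleright$ (\ref{delta}), (\ref{kappa})
\STATE compute $Y$ modulo $\langle x\rangle^\kappa$;
\STATE $V:=\{P\in\Mat_e(R)\mid\deg P\leq\delta,\ \tr(PY)\in\langle x\rangle^\kappa\}$;
\STATE choose $P_1,\ldots,P_r\in V$ whose values at $0$ are a basis of $\{P(0)\mid P\in V\}$;
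\STATE $A:=\{a\in\Mat_e(\K)\mid\tr(P_j(0)a)=0,\ j=1,\ldots,r\}$;
\STATE compute $B$; \hfill $\triangleright$ Lemma~\ref{gauge}
\RETURN $A$ and the rows of $\adj(B)$, written in the original presentation;
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Algorithm~\ref{alg} and Theorem~\ref{main}]\mbox{}\\
\textit{Termination:} Steps 3 and 4 terminate by Proposition~\ref{normal} and Lemma~\ref{adapted}. The other steps are finite computations with matrices.\\
\textit{Correctness:} By Proposition~\ref{order}, $V$ is the space of elements of $\Rel$ of degree at most $\delta$. By Proposition~\ref{degree}, applied to $N=\Rel$, the $P_j(0)$ form a basis of $\Rel(0)$. Hence Theorem~\ref{structure} applies.
\end{proof}

\section{Simplicity and Composition Series}\label{series}

From now on $x,\d$ denote the original generators of $D$ again. We keep the notation of Theorem~\ref{main}.

\begin{cor}\label{simple}
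The following conditions are equivalent, and they can be decided:
\begin{enumerate}
\item $\overline{\K}\otimes_\K M$ is simple.
\item $A=\Mat_e(\K)$.
\item The space $V$ in Algorithm~\ref{alg} is zero.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalence of 1 and 2 follows from Theorem~\ref{main} and Burnside's theorem. Condition 2 means $\Rel(0)=0$. By Lemma~\ref{fibre}~(1) and Proposition~\ref{degree}, this is equivalent to $V=0$.
\end{proof}

\begin{cor}\label{JH}
If $\K$ is algebraically closed, one can compute a composition series of any holonomic module, and in particular its length.
\end{cor}

\begin{proof}
For each shape of a reduced row echelon matrix, the invariance of its row space under $A$ is a system of polynomial equations in the free entries. Over an algebraically closed field we can decide whether such a system has a solution, and find one if it does. So we can find a non-zero proper invariant subspace or prove that none exists. By recursion we obtain a composition series $0=W_0\subset\cdots\subset W_\ell=\K^e$ of the $A$-module $\K^e$. By Theorem~\ref{main}, the submodules $\sum_{w\in W_i}Du_w$ form a composition series of $M$.
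\end{proof}

\begin{cor}
Without extending $\K$, one can compute the socle and the radical of a holonomic module, and decide whether it is semisimple.
\end{cor}

\begin{proof}
In characteristic zero, Dickson's criterion gives
$$
\rad A=\{a\in A\mid\tr(ab)=0\text{ for all }b\in A\}.
$$
The $A$-module $\K^e$ has socle $\{w\mid w\rad A=0\}$ and radical $\K^e\rad A$. Since it is faithful, it is semisimple if and only if $\rad A=0$. All three notions depend only on the lattice of submodules, so Theorem~\ref{main} transfers them to $M$.
\end{proof}

\begin{remark}
If only one composition series is wanted, one may combine Proposition~\ref{normal} with the factorization algorithm of \cite{LST03}. Indeed, after the normalization every submodule is a direct summand over $\K[y]$, so it is determined by its generic fibre. Theorem~\ref{main} gives more, since it describes all submodules even when there are infinitely many.
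\end{remark}

\section{Other Applications}\label{apps}

\subsection{The annihilator of a holonomic function}

Closure properties and creative telescoping produce a holonomic ideal $I$ that annihilates a given function $\varphi$. This ideal may be smaller than $\ann_D(\varphi)$. For ordinary operators with rational coefficients, the corresponding minimization problem is treated in \cite{BRS24}. Let $Q_1,\ldots,Q_e\in D$ represent the elements $u_j$ of $M=D/I$. They do not depend on $\varphi$.

\begin{cor}
Let $\varphi$ be an element of any $D$-module, with $I\varphi=0$. Then $\ann_D(\varphi)$ is generated by $I$ and the operators $\sum_jw_jQ_j$ with $w\in\K^e$ and $\sum_jw_jQ_j\varphi=0$. If $\varphi\in\K[[x]]$ has computable coefficients, then $\ann_D(\varphi)$ can be computed.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{main} for $N=\ann_D(\varphi)/I$.

For the second, compute $J=\{P\in D\mid PQ_j\in I\text{ for all }j\}$. The module $D/J$ embeds in $M^e$, so it is holonomic. By \cite[\S5.1]{SST00} one can compute its $b$-function for the weight $(1,\ldots,1)$. This is a polynomial $b\neq0$ such that $J$ contains an operator $b(\sum_ix_i\d_i)+P$, where every monomial $x^\alpha\d^\beta$ of $P$ has $|\alpha|>|\beta|$.

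The ideal $J$ annihilates each series $\psi=\sum_jw_jQ_j\varphi$. If $\psi\neq0$ has order $k$, comparing terms of degree $k$ gives $b(k)=0$. Hence $\psi=0$ if and only if its terms of degree $k$ vanish for all roots $k\in\N$ of $b$. These are finitely many linear conditions on $w$.
\end{proof}

\subsection{The length of $Df^\alpha$}

In the rest of this section $\K$ is algebraically closed. Let $f\in R$ be non-constant, with Bernstein--Sato polynomial $b_f(s)$. The lengths of the modules $Df^\alpha\subseteq R[1/f]f^\alpha$ have been studied for isolated singularities in \cite{BS18,MO23}. The next result holds for every $f$.

\begin{cor}
For all $\alpha\in\K$,
$$
\ell(Df^\alpha)=1+\sum_{\beta\in\alpha+\Z_{\geq0},\ b_f(\beta)=0}\ell\big(Df^\beta/Df^{\beta+1}\big).
$$
The finitely many lengths on the right are computable. So one finite computation determines the whole function $\alpha\mapsto\ell(Df^\alpha)$.
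\end{cor}

\begin{proof}
The formula is well known. By Bernstein's functional equation, $Df^\beta=Df^{\beta+1}$ whenever $b_f(\beta)\neq0$. Hence the modules $Df^{\alpha+k}$ coincide for large $k$. The $D[1/f]$-module $R[1/f]f^\alpha$ is simple, so every non-zero $D$-submodule contains some $f^{\alpha+k}$. Therefore $Df^{\alpha+k}$ is simple for large $k$, and the formula follows.

Both $b_f$ and $\ann_D(f^\beta)$ are computable \cite[\S5.3]{SST00}. We apply Corollary~\ref{JH} to $Df^\beta/Df^{\beta+1}=D/(\ann_D(f^\beta)+Df)$.
\end{proof}

In the same way, the presentations computed by Walther \cite{Wal99} and Corollary~\ref{JH} give the composition factors of the local cohomology modules $H^i_{\mathfrak a}(R)$, for every ideal $\mathfrak a\subseteq R$.

\subsection{Localizations and difference systems}

\begin{cor}
One can compute a composition series of any holonomic $D[1/f]$-module.
\end{cor}

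\begin{proof}
Clearing denominators in a presentation, write the module as $M[1/f]$, where $M$ is a finitely generated $D$-module that is holonomic outside $f=0$. Then $M[1/f]$ is holonomic over $D$, and the algorithm of \cite{OTW00} computes a presentation of it. Take a composition series over $D$ and localize it. A simple factor $Du$ becomes either simple or zero. It becomes zero exactly when a power of $f$ lies in $\ann_D(u)\cap R$, which can be decided by elimination.
\end{proof}

Take $f=x_1\cdots x_n$. The Mellin transform sends $x_i$ to the shift in a variable $k_i$, and $-x_i\d_i$ to multiplication by $k_i$. It identifies $D[1/f]$ with the algebra of partial difference operators with polynomial coefficients and invertible shifts. Thus simplicity and composition series are also computable for holonomic systems of difference equations.

\section{Conclusion and Further Work}

The lattice of submodules of a holonomic module of multiplicity $e$ is the lattice of invariant subspaces of an algebra of $e\times e$ matrices, and the correspondence is effective in both directions. This settles the computability of simplicity, length, composition series and semisimplicity for holonomic modules over the Weyl algebra.

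We have not addressed efficiency. The normalization can increase the degrees considerably, and the bounds $\delta$ and $\kappa$ were chosen to keep the proofs short. It would be useful to know whether, for modules such as $Df^\alpha$ and $H^i_{\mathfrak a}(R)$, the numbers $\lambda_j$ can be bounded directly from the geometry. This would help to avoid the formal reduction at infinity.

\end{document}
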